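\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Zeros of Jacobi-Angelesco polynomials on an $r$-star\\ and the law of sines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leurs and Van Assche found the type I Jacobi-Angelesco polynomials on an $r$-star and determined the
asymptotic distribution of their zeros. We give a short, self-contained proof of the explicit formula and of the
zero distribution, for all $r\geq 1$ and $\alpha,\beta>-1$. The limiting distribution function turns out to be an angle
of a triangle, and its trigonometric parametrization is the law of sines.
No differential equation, Stieltjes transform or choice of a branch of an algebraic function is needed.
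\end{abstract}

\noindent\textbf{AMS classification:} 33C45; 42C05.

\section{Introduction}

Multiple orthogonal polynomials share their orthogonality conditions among several measures. Those of type I come
as a vector of polynomials, one for each measure, and the conditions bear on a sum of integrals; see
\cite[Ch.~23]{Ismail} and \cite[Ch.~4]{NikiSor} for the general theory. When the measures live on intervals that do not overlap
one speaks of an Angelesco system. Kalyagin \cite{Kalyagin} studied Jacobi weights on $[-1,0]$ and $[0,1]$, and
Geronimo, Iliev and Van Assche \cite{GIWVA} computed the type I polynomials for constant weights on these two intervals.

Leurs and Van Assche \cite{LVA} passed to the $r$-star, which consists of the segments $[0,\omega^{j-1}]$, $1\leq j\leq r$,
with $\omega=e^{2\pi i/r}$. It carries the weight
\[  W(x)=|x|^\beta(1-x^r)^\alpha, \qquad \alpha,\beta>-1. \]
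The moments of a vector of polynomials $A=(A_1,\ldots,A_r)$ are
\[  M_\ell(A)=\sum_{j=1}^r\int_0^{\omega^{j-1}} x^\ell A_j(x)W(x)\,dx, \]
and $A$ is of type I for the multi-index $\vec n=(n_1,\ldots,n_r)$, with $|\vec n|=n_1+\cdots+n_r$, if
\begin{equation}\label{typeI}
  \deg A_j\leq n_j-1, \qquad M_0(A)=\cdots=M_{|\vec n|-2}(A)=0, \qquad M_{|\vec n|-1}(A)=1.
\end{equation}
They showed that on the diagonal $n_1=\cdots=n_r=n+1$ the entries are rotated copies of one explicit polynomial $p_n$
\cite[Thm.~3.1]{LVA}, and their final theorem gives the asymptotic distribution of its zeros \cite[Thm.~3.9]{LVA}.
To prove the latter they build raising and lowering operators, combine them into a differential equation of order $r+1$,
and take a limit to get an algebraic equation for the Stieltjes transform $S$ of the limit measure. They then invert $S$, following
Neuschel and Van Assche \cite{NVA}. This last step is delicate, because $r$ of the $r+1$ solutions satisfy $zS(z)\to1$ at
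infinity, and one must know which roots are the boundary values of $S$ on $(0,1)$.

Other methods are now available. After a change of variable, $p_n$ is a biorthogonal Jacobi polynomial as in
Madhekar and Thakare \cite{MT}, with $1/r$ in place of their integer parameter. Lin, Wang and Zheng \cite{LWZ} obtained a
Darboux-type formula for such polynomials by steepest descent. Closer to our argument is the method of Van Assche, Fano and Ortolani
\cite{VAFO}, which relates the real zeros of a polynomial to the growth of its coefficients. It was developed further by
Arizmendi, Fujie, Perales and Ueda \cite{AFPU} and by Jalowy, Kabluchko and Marynych \cite{JKM1,JKM2}, and
Van Assche \cite{VA} recently applied it to multiple orthogonal polynomials. This method can replace the differential equation. However,
it too delivers a transform of the limit measure, so the study of branches and the inversion remain to be done, as is pointed
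out in the conclusion of \cite{VA}.

In this paper we avoid that step as well. We work with $E(t)=\lim|p_n(-t)|^{1/n}$, which satisfies
\[  (E-1)^{r+1}=\frac{(r+1)^{r+1}}{r^r}\,t^rE. \]
We never solve this equation. When $t$ approaches a point $-x\in(-1,0)$ from above, the argument of $E$ tends to $\pi$ times the
proportion of zeros in $[0,x]$. The equation then fixes all the angles of the triangle with vertices $0$, $1$, $E$, and
the law of sines returns $x$.

Several ingredients are borrowed. Lemma~\ref{lem:int} is the customary finite difference calculation for biorthogonal Jacobi
polynomials (compare \cite{MT,GIWVA,LVA}). Lemma~\ref{lem:sign} is the classical count of sign changes, which is also used in
\cite{LVA}. The estimate of a polynomial by its largest term in Proposition~\ref{prop:E} is the idea of \cite{VAFO}.
That the imaginary part of a logarithmic potential measures mass is standard, and triangles were used to study trinomial
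equations already by Bohl \cite{Bohl}. Our contribution is the equation for $E$ above as a starting point, and the argument that reads
the distribution function from it. No result of these papers is assumed.

Section~\ref{sec:gen} contains the explicit expression and the zero distribution for general $r$. In Section~\ref{sec:two}
we recover the closed forms for $r=1$ and $r=2$. The recurrence coefficients and the differential equation of \cite{LVA} play no role
in the proof and are not discussed.

\section{Type I Jacobi-Angelesco polynomials for general $r$}\label{sec:gen}

Throughout, $n\geq1$ and $(a)_n=a(a+1)\cdots(a+n-1)$. With $s_k=(\beta+k)/r$ we put
\begin{equation}\label{pn}
  p_n(x)=p_n(x;\alpha,\beta)=\sum_{k=0}^n(-1)^{n-k}a_{k,n}x^k, \qquad
  a_{k,n}=\binom nk\frac{\Gamma(n+\alpha+s_k+1)}{\Gamma(n+\alpha+1)\Gamma(s_k+1)}.
\end{equation}
All the $a_{k,n}$ are positive as soon as $\alpha>-1$ and $\beta>-r$.

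\subsection{Explicit expression}

\begin{lemma}\label{lem:int}
For $\alpha>-1$ and $\beta>-r$ one has
\[  \int_0^1p_n(x)x^{rj-1}W(x)\,dx=
    \begin{cases} 0, & 1\leq j\leq n,\\[2pt] n!/(rn+r\alpha+\beta+r)_{n+1}, & j=n+1. \end{cases} \]
\end{lemma}

\begin{proof}
Since $\int_0^1x^{k+rj-1}W(x)\,dx=\frac1r\mathrm B(s_k+j,\alpha+1)$, the integral equals
\[  \frac1{r(\alpha+1)_n}\sum_{k=0}^n(-1)^{n-k}\binom nkR_j(s_k), \qquad
    R_j(s)=(s+1)_{j-1}\frac{\Gamma(s+\alpha+n+1)}{\Gamma(s+\alpha+j+1)}. \]
The sum is an $n$th difference, so it annihilates polynomials of degree less than $n$. For $1\leq j\leq n$ the function
$R_j(s)=(s+1)_{j-1}(s+\alpha+j+1)_{n-j}$ is such a polynomial. The function $R_{n+1}(s)=(s+1)_n/(s+\alpha+n+1)$ differs from such a
polynomial by $(-1)^n(\alpha+1)_n/(s+\alpha+n+1)$. With $b=rn+r\alpha+\beta+r>0$ the integral for $j=n+1$ is therefore
\[  \sum_{k=0}^n\binom nk\frac{(-1)^k}{k+b}=\int_0^1x^{b-1}(1-x)^n\,dx=\frac{n!}{(b)_{n+1}}. \qedhere \]
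\end{proof}

\begin{lemma}\label{lem:sign}
Let $v$ be positive and integrable on $(0,1)$. If a real polynomial $p\not\equiv0$ satisfies
$\int_0^1p(x)x^{rj}v(x)\,dx=0$ for $0\leq j<N$, then it changes sign at least $N$ times in $(0,1)$.
\end{lemma}

\begin{proof}
If the sign changes were $x_1,\ldots,x_m$ with $m<N$, then $p(x)v(x)\prod_{i=1}^m(x^r-x_i^r)$ would have integral zero
without changing sign.
\end{proof}

\begin{theorem}\label{thm:explicit}
Let $\alpha,\beta>-1$. For the multi-index $(n+1,\ldots,n+1)$ the conditions \eqref{typeI} have exactly one solution, namely
\[  A_j(x)=\frac{(rn+r\alpha+\beta+r)_{n+1}}{r\,n!}\,p_n(\omega^{1-j}x;\alpha,\beta), \qquad 1\leq j\leq r. \]
\end{theorem}

\begin{proof}
Rotating each segment onto $[0,1]$ gives, for any vector $A$,
\begin{equation}\label{moments}
  M_\ell(A)=\int_0^1x^\ell g_{\ell+1}(x)W(x)\,dx, \qquad g_m(x)=\sum_{j=1}^r\omega^{m(j-1)}A_j(\omega^{j-1}x).
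\end{equation}
For the proposed vector, $g_m=0$ unless $r$ divides $m$, and in that case $g_m=(rn+r\alpha+\beta+r)_{n+1}\,p_n/n!$.
So \eqref{typeI} follows from Lemma~\ref{lem:int}.

If $A$ is the difference of two solutions, then $M_\ell(A)=0$ for $0\leq\ell<r(n+1)$. Fix $1\leq m\leq r$ and take
$\ell=m-1+rj$ with $0\leq j\leq n$. Lemma~\ref{lem:sign}, with $v=x^{m-1}W$ and $N=n+1$, shows that the real and imaginary parts of $g_m$
vanish, since their degree is at most $n$. The matrix $(\omega^{m(j-1)})_{m,j=1}^r$ is invertible, hence $A=0$.
\end{proof}

For $n=0$ the formula is to be read as $A_j=1/\mathrm B(\frac\beta r+1,\alpha+1)$, and the same proof applies with the beta integral in place
of Lemma~\ref{lem:int}.

The formulas next to the diagonal \cite[Thms.~3.2 and 3.3]{LVA}, which we will not need, come from the same calculation.
For $0\leq m<r$ let $V_m$ have the entries $\omega^{m(j-1)}p_n(\omega^{1-j}x;\alpha,\beta-m)$, and let $\nu_m$ be the leading
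coefficient of $p_n(x;\alpha,\beta-m)$. By \eqref{moments} and Lemma~\ref{lem:int}, the first nonzero moment of $V_m$ has index
$rn+r-m-1$ and value $d_m=r\,n!/(rn+r\alpha+\beta+r-m)_{n+1}$. Therefore
\[  \frac{\nu_{r-1}}{d_{r-1}}\sum_{m=0}^{r-1}\frac{\omega^{(m+1)(1-k)}}{\nu_m}V_m \qquad\text{and}\qquad
    \frac1{d_1}\Bigl(V_1-\omega^{k-1}\frac{\nu_1}{\nu_0}V_0\Bigr)\quad(r>1) \]
satisfy \eqref{typeI} for $(n,\ldots,n)+\vec e_k$ and $(n+1,\ldots,n+1)-\vec e_k$ respectively, where $\vec e_k$ is the $k$th unit vector.
Indeed, $x^n$ cancels in all entries of the first vector except the $k$th, and in the $k$th entry of the second.

\subsection{Asymptotic zero behavior}

By Lemmas~\ref{lem:int} and \ref{lem:sign}, with $v=x^{r-1}W$ and $N=n$, the polynomial $p_n$ has $n$ simple zeros
$x_{1,n},\ldots,x_{n,n}$ in $(0,1)$. The zeros of $A_j$ are these points multiplied by $\omega^{j-1}$. We write
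\[  \mu_n=\frac1n\sum_{k=1}^n\delta_{x_{k,n}}, \qquad c_r=\frac{(r+1)^{r+1}}{r^r}, \]
and we first look at $p_n$ on the negative axis, where its terms do not cancel.

\begin{proposition}\label{prop:E}
The sequence $a_{n,n}^{1/n}$ has a limit $C>0$. For every $t>0$ the limit $E(t)=\lim_{n\to\infty}|p_n(-t)|^{1/n}$ exists,
is greater than $1$, and satisfies
\begin{equation}\label{Eeq}
  (E(t)-1)^{r+1}=c_r\,t^rE(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta(a)=a\log a$, with $\eta(0)=0$. For fixed $c$, Stirling's formula gives
$\log\Gamma(a+c+1)=\eta(a)-a+\mathcal O(\log(a+2))$ for large $a$, and for all $a\geq0$ if $c>-1$. Inserting this in \eqref{pn} we get,
uniformly in $0\leq k\leq n$,
\[  \frac1n\log(a_{k,n}t^k)=h\Bigl(\frac kn\Bigr)+\mathcal O\Bigl(\frac{\log n}n\Bigr), \qquad
    h(y)=y\log t+\eta\Bigl(1+\frac yr\Bigr)-\eta\Bigl(\frac yr\Bigr)-\eta(y)-\eta(1-y). \]
The case $k=n$, $t=1$ gives the first claim. The sum $|p_n(-t)|=\sum_ka_{k,n}t^k$ lies between its largest term and $n+1$ times
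that term, so $E(t)$ exists and $\log E(t)=\max_{[0,1]}h$. Now
\[  h'(y)=\log t+\frac1r\log\frac{r+y}y+\log\frac{1-y}y, \qquad h(y)-yh'(y)=\log\frac{r+y}{r(1-y)}. \]
Since $h'$ decreases from $+\infty$ to $-\infty$, the maximum is at the point $y\in(0,1)$ where $h'(y)=0$. There
\[  t^r=\frac{y^{r+1}}{(r+y)(1-y)^r}, \qquad E(t)=\frac{r+y}{r(1-y)}, \qquad E(t)-1=\frac{(r+1)y}{r(1-y)}>0, \]
and \eqref{Eeq} follows.
\end{proof}

The limit of $\mu_n$ is described by the function
\begin{equation}\label{hatx}
  \hat x(\theta)=\frac1{c_r}\,\frac{\sin^{r+1}(r+1)\theta}{\sin\theta\,\sin^rr\theta}, \qquad 0<\theta<\frac\pi{r+1}.
\end{equation}
Its logarithmic derivative is given by
\begin{equation}\label{deriv}
  -\frac{\hat x'(\theta)}{\hat x(\theta)}=\cot\theta+r^2\cot r\theta-(r+1)^2\cot(r+1)\theta
  =\frac{|(r+1)\sin r\theta-re^{i\theta}\sin(r+1)\theta|^2}{\sin\theta\,\sin r\theta\,\sin(r+1)\theta}>0.
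\end{equation}
To check the second equality, expand the square and use
\[  \frac{\sin r\theta}{\sin\theta\,\sin(r+1)\theta}=\cot\theta-\cot(r+1)\theta, \qquad
    \frac{\sin(r+1)\theta}{\sin\theta\,\sin r\theta}=\cot\theta+\cot r\theta. \]
Thus $\hat x$ decreases strictly from $1$ to $0$.

\begin{theorem}\label{thm:zeros}
Let $r\geq1$ and $\alpha,\beta>-1$. Then $\mu_n$ converges weakly to the probability measure $\mu$ on $[0,1]$ for which
\begin{equation}\label{cdf}
  \mu([0,x])=1-\frac{(r+1)\theta}\pi \qquad\text{when } x^r=\hat x(\theta),\quad 0<\theta<\frac\pi{r+1}.
\end{equation}
This measure is absolutely continuous, with density $u_r(x)=rx^{r-1}w_r(x^r)$, where
\begin{equation}\label{wr}
  w_r(\hat x)=\frac{r+1}{\pi|\hat x'(\theta)|}
  =\frac{r+1}{\pi\hat x}\,\frac{\sin\theta\,\sin r\theta\,\sin(r+1)\theta}{|(r+1)\sin r\theta-re^{i\theta}\sin(r+1)\theta|^2}.
\end{equation}
\end{theorem}

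\begin{proof}
The right hand side of \eqref{cdf} is a continuously differentiable function of $x\in(0,1)$ which increases from $0$ to $1$, and by
\eqref{deriv} its derivative is $u_r$. Every sequence of probability measures on $[0,1]$ has a weakly convergent subsequence (Helly's theorem).
So it suffices to let $\mu$ be the limit of any convergent subsequence of $(\mu_n)$, and to prove \eqref{cdf} at each $x\in(0,1)$ with
$\mu(\{x\})=0$, since such points are dense.

Taking the limit along the subsequence in $|p_n(-t)|^{1/n}=a_{n,n}^{1/n}\exp\int\log(t+s)\,d\mu_n(s)$ gives
\begin{equation}\label{Epot}
  E(z)=C\exp\int_0^1\log(z+s)\,d\mu(s)
\end{equation}
for $z=t>0$. With the principal logarithm, this formula extends $E$ analytically to $D=\mathbb C\setminus(-\infty,0]$. The argument of $E(z)$
is an average of the arguments of $z+s$, so $E$ maps the upper half plane into itself, and likewise the lower one. As $E>1$ on the positive axis,
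both $E$ and $E-1$ map $D$ into $D$. By \eqref{Eeq} and the identity theorem,
\begin{equation}\label{Elog}
  (r+1)\log(E(z)-1)=\log c_r+r\log z+\log E(z), \qquad z\in D,
\end{equation}
with principal logarithms throughout.

Fix $x\in(0,1)$ with $\mu(\{x\})=0$, and \emph{define} $\theta\in[0,\frac\pi{r+1}]$ by $\pi\mu([0,x])=\pi-(r+1)\theta$. We have to show that
$\theta$ is an interior point and that $x^r=\hat x(\theta)$. Let $z=-x+i\epsilon$ with $\epsilon\to0+$. Then $\arg(z+s)$ tends to $\pi$
for $s<x$ and to $0$ for $s>x$. Bounded convergence in \eqref{Epot}, followed by the imaginary part of \eqref{Elog}, gives
\[  \arg E(z)\to\pi-(r+1)\theta, \qquad \arg(E(z)-1)\to\pi-\theta. \]
By \eqref{Epot} the values $E(z)$ stay bounded, so they have a limit point $\zeta$. The real part of \eqref{Elog} gives
\begin{equation}\label{modulus}
  |\zeta-1|^{r+1}=c_r\,x^r|\zeta|.
\end{equation}
In particular $\zeta\neq0,1$, and hence $\arg\zeta=\pi-(r+1)\theta$ and $\arg(\zeta-1)=\pi-\theta$.

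If $\theta=\frac\pi{r+1}$, then $\zeta$ is real while $\zeta-1$ is not, which is absurd. If $\theta=0$, then $\zeta<0$ and \eqref{modulus} gives
$(1+|\zeta|)^{r+1}<c_r|\zeta|$. This contradicts the inequality of arithmetic and geometric means for the $r+1$ numbers
$\frac1r,\ldots,\frac1r,|\zeta|$. So $0<\theta<\frac\pi{r+1}$, and $0,1,\zeta$ are the vertices of a triangle with angles
$\pi-(r+1)\theta$, $\theta$ and $r\theta$ (Figure~\ref{fig:triangle}). By the law of sines
\[  |\zeta|=\frac{\sin\theta}{\sin r\theta}, \qquad |\zeta-1|=\frac{\sin(r+1)\theta}{\sin r\theta}, \]
and with these values \eqref{modulus} reads $x^r=\hat x(\theta)$.
\end{proof}

\begin{figure}[ht]
\centering
\unitlength=0.8mm
\begin{picture}(100,60)(-10,-7)
\put(0,0){\line(1,0){80}}
\qbezier(0,0)(6.3,23.6)(12.6,47.2)
\qbezier(80,0)(46.3,23.6)(12.6,47.2)
\put(0,0){\circle*{1.6}}
\put(80,0){\circle*{1.6}}
\put(12.6,47.2){\circle*{1.6}}
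\put(-4,-5){$0$}
\put(82,-5){$1$}
\put(10,50){$\zeta$}
\put(4,3){$\pi-(r+1)\theta$}
\put(65,2){$\theta$}
\put(13,37){$r\theta$}
\end{picture}
\caption{The triangle in the proof of Theorem~\ref{thm:zeros}. The angle at $0$ is $\pi\mu([0,x])$.}
\label{fig:triangle}
\end{figure}

Integrality of $r$ was needed for the star, but not for the zeros. If one uses the weighted inequality of the means, the proof of
Theorem~\ref{thm:zeros} applies to the polynomials \eqref{pn} for every real $r>0$, $\alpha>-1$ and $\beta>-r$.

\section{The cases $r=1$ and $r=2$}\label{sec:two}

For $r=1$ the triangle is isosceles and $x=\cos^2\theta$, so \eqref{cdf} is the arcsine law, with density $1/(\pi\sqrt{x(1-x)})$.

For $r=2$ put $\tau=\tan\theta/\sqrt3\in(0,1)$. Then \eqref{hatx} becomes
\[  x^2=\frac{(1-\tau^2)^3}{(1+3\tau^2)^2}, \qquad\text{so that}\qquad
    1\pm\sqrt{1-x^2}=\frac{(1\pm\tau)^3}{1+3\tau^2}. \]
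From $d\theta/d\tau=\sqrt3/(1+3\tau^2)$ and $dx/d\tau=-3\sqrt{1-x^2}\sqrt{1-\tau^2}/(1+3\tau^2)$ we find
\[  u_2(x)=\frac3\pi\Bigl|\frac{d\theta}{dx}\Bigr|=\frac{\sqrt3}{\pi\sqrt{1-x^2}\sqrt{1-\tau^2}}
    =\frac{\sqrt3}{2\pi}\,\frac{(1+\sqrt{1-x^2})^{1/3}+(1-\sqrt{1-x^2})^{1/3}}{x^{1/3}\sqrt{1-x^2}}, \]
which is the density in \cite[Thm.~2.7]{LVA}.

\end{document}
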